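\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,enumerate}

\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cD{\mathcal{D}}
\def\cF{\mathcal{F}}
\def\cH{\mathcal{H}}
\def\cK{\mathcal{K}}
\def\cL{\mathcal{L}}
\def\cP{\mathcal{P}}
\def\cW{\mathcal{W}}
\def\cZ{\mathcal{Z}}
\def\bC{\mathbb{C}}
\def\bP{\mathbb{P}}
\def\bQ{\mathbb{Q}}
\def\bZ{\mathbb{Z}}
\def\barM{\overline{\mathcal{M}}}
\def\barH{\overline{\mathcal{H}}}
\def\wt{\widetilde}
\def\wh{\widehat}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\cores}{cores}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GU}{GU}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{Additive generators for the $\cH$-tautological ring}
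\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lian introduced the $\cH$-tautological ring of moduli spaces of admissible Galois covers, and stated that it is spanned by pushforwards of monomials in $\psi$ and $\kappa$ classes. We show that each such pushforward of dimension $k$ is a combination of undecorated classes of spaces of covers of $\bP^1$ with $k+3$ marked fibers. We then show that, contrary to Lian's theorem, these classes neither span the ring nor generate it as an algebra. They fail to span even modulo numerical equivalence, and even on spaces of simply branched covers. We prove a replacement that is sharp in the number of factors: every $\cH$-tautological class is a combination of pushforwards of intersections of \emph{two} undecorated spaces of covers of $\bP^1$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Hurwitz loci and the $\cH$-tautological ring}

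The tautological ring of $\barM_{g,n}$ is spanned by boundary strata decorated with $\psi$ and $\kappa$ classes, but it does not contain all loci of branched covers \cite{gp}. Building on work of Schmitt-van Zelm \cite{svz}, Lian \cite{lian} enlarged it to a system of rings on the spaces $\barH_{g,G,\xi}$ of pointed admissible $G$-covers, which we call \textit{Hurwitz spaces}, and on their products.

A \textit{tautological morphism} between such products is a composition of products of boundary, forgetful, restriction-corestriction, and diagonal maps. For a product $\cP$ of Hurwitz spaces, we consider three subspaces
\begin{equation*}
S^{*}(\cP)\subset R^{*}_{\cH}(\cP)\subset\wh{R}^{*}_{\cH}(\cP)
\end{equation*}
of the rational Chow ring.
\begin{itemize}
\item $S^{*}$ is spanned by the classes $\gamma_{*}(\theta)$, where $\gamma$ is a tautological morphism and $\theta$ is a monomial in $\psi$ and $\kappa$ classes.
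\item The \textit{$\cH$-tautological ring} $R^{*}_{\cH}$ is the smallest system of $\bQ$-algebras that contains the $\psi$ and $\kappa$ classes and is stable under tautological pushforward.
\item $\wh{R}^{*}_{\cH}$ is the smallest such system that is also stable under tautological pullback.
\end{itemize}
The main theorem of \cite{lian} (Theorems 1.2 and 5.1 there) states that all three coincide. We will see that the first inclusion is strict, and we will find generators that do suffice.

\subsection{Additive generators}

Call a Hurwitz space \textit{rational} if its target curves have genus $0$, and a product rational if all of its factors are. Our first result removes the decorations, the targets of positive genus, and the products in the source from Lian's classes.

\begin{thm}\label{thm_S}
For every product $\cP$ of Hurwitz spaces, the $k$-dimensional part of $S^{*}(\cP)$ is spanned by the classes $\gamma_{*}(1)$, where $\gamma:\cA\to\cP$ is tautological and $\cA$ is a single rational Hurwitz space with $k+3$ marked points on the target.
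\end{thm}

The rings are defined by arbitrarily long sequences of products, pushforwards and, for $\wh{R}_{\cH}$, pullbacks. All of these collapse to one pullback.

\begin{thm}\label{thm_R}
Let $\cP$ be a product of Hurwitz spaces. Consider the diagrams of tautological morphisms
\begin{equation*}
\cP\xleftarrow{\ \gamma_1\ }\cA\xrightarrow{\ \gamma_2\ }\cK\xleftarrow{\ \gamma_3\ }\cB
\end{equation*}
in which $\cA,\cB$ are rational Hurwitz spaces and $\cK$ is a product of Hurwitz spaces.
\begin{enumerate}[(a)]
\item The classes $\gamma_{1*}\gamma_2^{*}\gamma_{3*}(1)$ span $\wh{R}^{*}_{\cH}(\cP)$. In particular, every $\cH$-tautological class is a linear combination of them.
\item If $\cP$ is rational, then those with $\cK$ rational span exactly $R^{*}_{\cH}(\cP)$.
\end{enumerate}
\end{thm}

\subsection{The pullback cannot be removed}

Our principal result is that Theorem \ref{thm_R} is optimal.

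\begin{thm}\label{thm_points}
There is a zero-dimensional Hurwitz space $\cZ$ with two points that are separated by a class in $R^0_{\cH}(\cZ)$, but by no class in $S^0(\cZ)$. Hence the classes $\gamma_{*}(\theta)$ do not generate $R^{*}_{\cH}(\cZ)$, even as an algebra.
\end{thm}

The additive statement also fails on the classical Hurwitz spaces, in all but six codimensions.

\begin{thm}\label{thm_classical}
There is an integer $d_0$ with the following property. Let $d\ge d_0$ and $h\ge0$, and let $b\ge9d$ be even. Let $\barH$ be the space of pointed admissible $S_d$-covers of genus $h$ curves whose monodromy data consist of $b$ copies of a transposition. Then, for every $k$ with $3\le k\le\dim\barH-3$, some class in $R^k_{\cH}(\barH)$ is not numerically equivalent to any class in $S^k(\barH)$.
\end{thm}

The gap in \cite{lian} is one of termination. The proof there intersects two compositions one basic morphism at a time. Suppose that a diagonal is to be intersected with $(\gamma_1,\gamma_2)=(\gamma_1\times\gamma_2)\circ\Delta$. The first step intersects $\gamma_1$ with $\gamma_2$, and produces a space with a pair of maps to their common source. The second step must intersect this pair with a diagonal, which is a problem of the original form. Intersections with boundary strata do terminate (Lemma \ref{S_closure}), so the computations of \cite[\S6]{lian} are not affected.

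\subsection{Methods and earlier work}

Dominating a moduli space by covers of $\bP^1$, in order to use the intersection theory of $\barM_{0,n}$, is a method of Ionel \cite{ionel}; see also Graber-Vakil \cite{gv}. In Theorem \ref{thm_S}, the additional point is to obtain the same multiplicity on every component of a possibly disconnected Hurwitz space. Theorem \ref{thm_R} then follows formally.

For Theorem \ref{thm_points}, we consider a pair $(C,D)$ of Galois covers of $\bP^1$ and a fixed quadratic map $\beta:\bP^1\to\bP^1$. An $\cH$-tautological class can test whether $D\cong\beta^{*}C$. A class $\gamma_{*}(\theta)$ sees the pair only after composing both covers with one and the same rational function, and we show that this loses the relation.

Monodromy groups of such compositions were used as Galois invariants of dessins by Wood \cite{wood}, following Ellenberg. The work closest to our \S\ref{three_points} is that of Singh \cite{singh}. For alternating and symmetric monodromy, he relates these groups to descent along right factors of the rational function, which he bounds by an Euler characteristic. He also shows, adapting a formula of Turaev, that numbers of lifts to a group extension depend only on local classes and the lifting invariant. Lemmas \ref{primitive}(a), \ref{independence} and \ref{lifting} are variants of these results, and we prove them in the form that we need.

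Our choice of group relies on the classification of finite simple groups, through theorems of Liebeck-Shalev \cite{ls} and Neftin-Zieve \cite{nz}. We do not obtain an explicit $d_0$.

\subsection{Further directions}

We leave two questions open.
\begin{enumerate}
\item Is $S^{*}(\barM_{g,n})=R^{*}_{\cH}(\barM_{g,n})$? Our examples need a non-trivial group.
\item Is $R^{*}_{\cH}=\wh{R}^{*}_{\cH}$? We prove that $R^{*}_{\cH}$ is stable under pullback from rational products (Lemma \ref{pullback}), but not under pullback in general.
\end{enumerate}

\subsection{Conventions}

The ground field is $\bC$, and Chow groups have rational coefficients. Products are taken up to reordering of the factors, isomorphic groups are identified, and empty Hurwitz spaces are ignored. Pullbacks and fiber products of covers of smooth curves are always normalized. We regard $A^0$ as the ring of locally constant $\bQ$-valued functions.

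\section{Tautological morphisms}

\subsection{Spaces of admissible $G$-covers}

We follow \cite[\S3]{lian}. A point of $\barH_{g,G,\xi}$, where $\xi=(\xi_1,\ldots,\xi_b)\in G^b$, is a connected admissible $G$-cover $X\to Y$ of a stable $b$-pointed curve. The source has genus $g$, and the $i$-th marked fiber has a distinguished point $p_i$ with monodromy $\xi_i$. This space is a smooth proper Deligne-Mumford stack. We write $\delta:\barH_{g,G,\xi}\to\barM_{h,b}$ for the target map.

Boundary maps glue covers along an admissible $G$-graph, and forgetful maps drop an unramified marked orbit. Restriction passes to a subgroup and may relabel the marked points. Corestriction divides $X$ by a normal subgroup. A \textit{basic} morphism is one of these or a diagonal, multiplied by an identity. A \textit{decorated boundary class} is the pushforward of a monomial in $\psi$ and $\kappa$ classes by a boundary map.

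We use the following facts. The first is \cite[Theorem 3.7, Lemma 3.9]{svz}. The other two are the computations of \cite[\S\S4.1--4.4]{lian}, which extend \cite[Theorem 4.9]{svz} and are independent of the main theorem of \cite{lian}.

\begin{prop}\label{recall}
\leavevmode
\begin{enumerate}[(a)]
\item The map $\delta$ is flat, proper and quasi-finite. Each $\psi$ or $\kappa$ class is a positive multiple of the pullback by $\delta$ of the corresponding class on $\barM_{h,b}$.
\item Decorated boundary classes span a system of subrings stable under tautological pullback. The pullback by $\delta$ of an undecorated boundary class is a combination of undecorated boundary classes.
\item Let $e:\cP'\to\cP$ be basic, and let $j:\cD\to\cP$ be a boundary map. There are finitely many boundary maps $j_i:\cD_i\to\cP'$, tautological morphisms $e_i:\cD_i\to\cD$, and polynomials $\theta_i$ in $\psi$ classes such that
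\begin{equation*}
j^{*}e_{*}\alpha=\sum_i e_{i*}(\theta_i\cdot j_i^{*}\alpha)\qquad\text{for all }\alpha\in A^{*}(\cP').
\end{equation*}
\end{enumerate}
\end{prop}

When $e$ is a diagonal, (c) is the formula for the intersection of two boundary maps.

\subsection{Subquotient morphisms}

\begin{lem}\label{components}
A morphism from a single Hurwitz space to a product of Hurwitz spaces is tautological if and only if each of its components is.
\end{lem}

\begin{proof}
A tuple of morphisms is a diagonal followed by their product. Conversely, write $\gamma=e\circ\gamma'$ with $e$ basic. A component of $\gamma$ is either a component of $\gamma'$, or a basic morphism applied to a tuple of components of $\gamma'$. Induct on the length of $\gamma$.
\end{proof}

\begin{defn}
A \textbf{subquotient morphism} $\barH_{g',G',\xi'}\to\barH_{g,G,\xi}$ is a restriction-corestriction morphism followed by relabelings and forgetful maps. It is specified by a subgroup $K\subset G'$, a surjection $\epsilon:K\to G$, and a list of translates $tp_i$ of distinguished points. It sends a smooth cover $X$ to $X/\ker\epsilon\to X/K$, with the images of these translates distinguished.
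\end{defn}

On smooth covers, a composition of subquotient morphisms is again of this form. Note that the zero-dimensional Hurwitz spaces are those with $(h,b)=(0,3)$, and that all of their points are smooth covers.

\begin{lem}\label{normal_form}
A tautological morphism $\cZ'\to\cZ$ between zero-dimensional Hurwitz spaces agrees on points with a subquotient morphism.
\end{lem}

\begin{proof}
We claim that a tautological morphism from $\cZ'$ to any Hurwitz space agrees on points with $j_\Gamma\circ(s_v)_v$. Here $j_\Gamma$ is the boundary map of a fixed admissible graph $\Gamma$, and the $s_v$ are subquotient morphisms, one for each orbit of vertices.

We induct as in Lemma \ref{components}. A further boundary map glues several such graphs and keeps the $s_v$. A restriction splits the orbits of vertices and shrinks their stabilizers, so it composes copies of the $s_v$ with restrictions. A corestriction passes to the quotient graph and composes the $s_v$ with corestrictions. A forgetful map either composes one $s_v$ with a forgetful map, or contracts one orbit of components, in which case that $s_v$ is discarded. In each case the rule depends only on $\Gamma$, which proves the claim.

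If the target is zero-dimensional, then $\Gamma$ has no edges.
\end{proof}

\subsection{Pullbacks from rational products}

\begin{lem}\label{pullback}
Let $\alpha\in R^{*}_{\cH}(\cK)$.
\begin{enumerate}[(a)]
\item For every $\cP$, we have $1\times\alpha\in R^{*}_{\cH}(\cP\times\cK)$.
\item If $\cK$ is rational and $\gamma:\cP\to\cK$ is tautological, then $\gamma^{*}\alpha\in R^{*}_{\cH}(\cP)$.
\end{enumerate}
\end{lem}

\begin{proof}
The classes satisfying (a) form a system of algebras that contains the $\psi$ and $\kappa$ classes and is stable under pushforward. This proves (a).

For (b), let $\pi:\cP^{+}\to\cP$ forget an extra unramified orbit on one factor, and let $\psi$ be the class of this orbit. Then $\pi_{*}\psi$ is a positive constant $c$.

The projection $p:\cP^{+}\times\cK\to\cP^{+}$ is tautological. Indeed, send a factor of $\cK$ to $\barM_{0,3}$ by $\delta$ and forgetful maps. Attach copies of the three-pointed line along the extra orbit, and forget one of the two new orbits. This removes the factor and leaves $\cP^{+}$ unchanged. Repeat for the other factors. We now conclude from
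\begin{equation*}
c\cdot\gamma^{*}\alpha=\pi_{*}p_{*}\big((\id,\gamma\circ\pi)_{*}\psi\cdot(1\times\alpha)\big).\qedhere
\end{equation*}
\end{proof}

\section{Additive structure}

\subsection{Disconnected covers}\label{disconnected}

We will pass from disconnected to connected covers by the counting device of \cite[\S4.6.3]{lian}. Fix a finite group $E$, a tuple $\zeta\in E^N$, and some surjections $\epsilon:K\to G$ from subgroups of $E$. Let $\cF$ be the stack of possibly disconnected pointed $E$-covers $W$ of smooth $N$-pointed rational curves, with monodromy $\zeta$, such that each $W/\ker\epsilon$ is connected.

\begin{lem}\label{connect}
There are finitely many rational Hurwitz spaces $\cA_\nu$ with $N$ marked points, finite \'{e}tale maps $\iota_\nu:\cA_\nu^\circ\to\cF$ over $\mathcal{M}_{0,N}$ from their loci of smooth covers, and rational numbers $c_\nu>0$, such that $\sum_\nu c_\nu\iota_{\nu*}(1)=1$. On $\cA_\nu^\circ$, each pointed cover $W/\ker\epsilon\to W/K$ is given by a subquotient morphism.
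\end{lem}

\begin{proof}
Let $\nu=(E',t)$ range over the subgroups $E'\subset E$ with $(\ker\epsilon)E'=E$ for each $\epsilon$, and the tuples $t\in E^N$ with $t_i^{-1}\zeta_it_i\in E'$. Let $\cA_\nu$ have group $E'$ and monodromy $(t_i^{-1}\zeta_it_i)_i$. Define $\iota_\nu(X)=E\times_{E'}X$, with distinguished points $[t_i,p_i]$.

A preimage of $(W,w_1,\ldots,w_N)$ in $\coprod\cA^\circ_\nu$ amounts to a component $X\subset W$ and elements $t_i$ with $t_i^{-1}w_i\in X$. There are $[E:E']\,|E'|^N$ such choices, and $|E'|$ is the same for all of them. Let $c_\nu$ be the inverse of this number.

Finally, $W/\ker\epsilon=X/(E'\cap\ker\epsilon)$, and $E'\cap K$ surjects onto $G$. If $t_i\in(\ker\epsilon)t_i'$ with $t_i'\in E'$, then $[t_i,p_i]$ and $t_i'p_i$ have the same image in this quotient.
\end{proof}

\subsection{Reduction to a single rational Hurwitz space}

\begin{lem}\label{product}
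Let $\cA_1,\cA_2$ be rational Hurwitz spaces. Then $1\in A^0(\cA_1\times\cA_2)$ is a combination of classes $\gamma_{*}(1)$, where $\gamma$ is a tautological morphism from a rational Hurwitz space.
\end{lem}

\begin{proof}
Let the groups be $G,G'$ and the monodromy data be $\xi,\xi'$. Take $E=G\times G'$ with its two projections, and
\begin{equation*}
\zeta=\big((\xi_1,\xi'_1),(\xi_2,\xi'_2),(\xi_3,\xi'_3),\ (\xi_4,1),(\xi_5,1),\ldots,\ (1,\xi'_4),(1,\xi'_5),\ldots\big).
\end{equation*}
The two quotients define a map $\cF\to\cA_1\times\cA_2$. For a general pair $(X_1,X_2)$, identify the two targets by their first three marked points. A preimage in $\cF$ is then $X_1\times_{\bP^1}X_2$, with distinguished points chosen over the given ones. The number of choices is positive and depends only on $E$ and $\zeta$. The map therefore has the same degree over all components, and Lemma \ref{connect} applies.
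\end{proof}

\begin{lem}\label{dominate}
For every Hurwitz space $\barH$, the class $1\in A^0(\barH)$ is a combination of classes $\gamma_{*}(\kappa_1^e)$, where $\gamma$ is a subquotient morphism from a rational Hurwitz space.
\end{lem}

\begin{proof}
Let $\barH=\barH_{g,G,\xi}$ lie over $\barM_{h,b}$. Fix $d\ge3$ so large that every smooth curve of genus $h$ has a simply branched map of degree $d$ to $\bP^1$. Let $E=G^d\rtimes S_d$, let $K$ be the stabilizer of the first index, and let $\epsilon:K\to G$ be the first coordinate. The assignment
\begin{equation*}
W\longmapsto(W/\ker\epsilon\to W/K\to\bP^1)
\end{equation*}
identifies $E$-covers with towers $X\to Y\to\bP^1$, where $X\to Y$ is a $G$-cover and $Y\to\bP^1$ has degree $d$.

Put $N=b+2d+2h-2$. Let $\zeta_i=(\xi_i,1,\ldots,1)\in G^d$ for $i\le b$, and $\zeta_i=(12)\in S_d$ for $i>b$. Remembering $X\to Y$ and the images of the first $b$ distinguished points gives a map $\cF\to\barH$. Lemma \ref{connect} yields subquotient morphisms $\gamma_\nu:\cA_\nu\to\barH$. With $e=N-3-\dim\barH$, it suffices to show that the function
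\begin{equation*}
u=\sum_\nu c_\nu\gamma_{\nu*}(\delta^{*}\kappa_1^e)\in A^0(\barH)
\end{equation*}
is a positive constant.

Fix a general $(Y,y_1,\ldots,y_b)$. Every component of $\barH$ has a point $x$ over it. The fibers $\gamma_\nu^{-1}(x)$ have pure dimension $e$ or are empty, and for dimension reasons none of their components lies in the boundary. Thus $u(x)$ is the degree of $\kappa_1^e$ on the closure in $\barM_{0,N}$ of the image cycle of the fiber $\cF_x$.

Let $B$ parametrize simply branched maps of degree $d$ from $Y$ to a smooth rational curve, with ordered branch points, such that the $y_i$ lie in distinct unramified fibers. It is non-empty and quasi-finite over $\mathcal{M}_{0,N}$. The map $\cF_x\to B$ only forgets the distinguished points of the $E$-cover. These are chosen locally at each marked fiber, so the map is finite \'{e}tale of a positive degree determined by $E$ and $\zeta$. Since $B$ does not depend on $x$, neither does $u(x)$. Finally, $u(x)>0$ because $\kappa_1$ is ample \cite{cornalba}.
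\end{proof}

\subsection{Generators}

\begin{proof}[Proof of Theorem \ref{thm_S}]
Let $\theta$ be a monomial on a Hurwitz space. By Lemma \ref{dominate}, it is a combination of classes $\gamma_{*}(\kappa_1^e\cdot\gamma^{*}\theta)$ with rational source. By Proposition \ref{recall}(b), it is then a combination of tautological pushforwards of monomials on rational products.

These monomials are pulled back from products of spaces $\barM_{0,n}$, whose Chow groups are spanned by boundary strata \cite{keel}. Applying Proposition \ref{recall}(b) again, we write $\theta$ as a combination of tautological pushforwards of fundamental classes of rational products. Taking external products, the same holds for a monomial on any product, and hence for every class in $S^{*}(\cP)$.

Repeated use of Lemma \ref{product} reduces each source to one factor. A rational Hurwitz space of dimension $k$ has $k+3$ marked points.
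\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_R}]
Let $V(\cP)$ be the span of the classes $p_{*}(\alpha\beta)$, where $p:\cK=\cP\times\cL\to\cP$ is a projection and $\alpha,\beta\in S^{*}(\cK)$. We allow $\cL$ to have no factors. The system $V$ contains $S$ and is stable under external products.

It is also stable under every correspondence $\Gamma\in S^{*}(\cP'\times\cP)$. Indeed, $\Gamma_{*}(p_{*}(\alpha\beta))$ is the pushforward to $\cP'$ of
\begin{equation*}
(\Gamma\times\beta)\cdot\big(1\times(p,\id)_{*}\alpha\big)\in A^{*}(\cP'\times\cP\times\cK),
\end{equation*}
and both factors lie in $S$. The graph of a tautological morphism lies in $S$, so $V$ is stable under tautological pushforward and pullback. Pulling back external products by diagonals shows that $V$ is a system of algebras. Hence $\wh{R}_{\cH}\subset V$.

By Theorem \ref{thm_S}, the space $V(\cP)$ is spanned by the classes
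\begin{equation*}
p_{*}\big(\gamma_{2*}(1)\cdot\gamma_{3*}(1)\big)=(p\circ\gamma_2)_{*}\gamma_2^{*}\gamma_{3*}(1),
\end{equation*}
where $\gamma_2,\gamma_3$ have rational Hurwitz spaces as sources. By Lemma \ref{components}, the map $\gamma_1=p\circ\gamma_2$ is tautological. All classes in the statement lie in $\wh{R}_{\cH}$ by definition, so (a) follows.

For (b), run the same argument with rational products only. The source of a tautological morphism to a rational product is itself rational. Assigning the full Chow ring to all other products therefore gives a system stable under pushforward, and so $R_{\cH}\subset V$. The classes in (b) lie in $R_{\cH}$ by Lemma \ref{pullback}(b).
\end{proof}

\section{Covers with three branch points}\label{three_points}

In this section we prove Theorem \ref{thm_points}.

\subsection{The group}

\begin{lem}\label{group}
There is a finite non-abelian simple group $T$ such that:
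\begin{enumerate}[(a)]
\item all automorphisms of $T$ are inner, and $H^2(T,\bC^{*})=0$;
\item $T$ is not a quotient of a point stabilizer in the monodromy group of any map $\bP^1\to\bP^1$;
\item for some $m$, there are two generating triples of $T$, each with product $1$ and orders $(2,3,m)$, that are conjugate entry by entry but not simultaneously.
\end{enumerate}
\end{lem}

\begin{proof}
Take $T=\Sp_{6k}(2)$ with $k$ large. Property (a) is standard \cite{atlas}.

By \cite[Theorem 1.1]{nz}, an indecomposable rational function of sufficiently large degree has one of the following monodromy groups: a solvable group; $A_\ell$ or $S_\ell$ acting on points or on pairs; or a group between $A_\ell^2$ and $S_\ell\wr S_2$ in its product action. In each case, all non-abelian composition factors of the group and of its point stabilizer are alternating. So, for large $k$, our $T$ is a composition factor neither of the monodromy group of an indecomposable rational function nor of its point stabilizer.

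Now let $M$ be the monodromy group of any rational function, and let $M_0\subset\cdots\subset M_r=M$ be a maximal chain of subgroups starting at a point stabilizer. Let $N_i$ be the normal core of $M_i$ in $M_{i+1}$. By L\"{u}roth's theorem, $M_{i+1}/N_i$ is the monodromy group of an indecomposable rational function, with point stabilizer $M_i/N_i$.

The normal cores of the $M_i$ in $M$ form a normal series of $M$. Its $i$-th quotient is a subdirect power of a normal subgroup of $M_{i+1}/N_i$. Thus $T$ is not a composition factor of $M$. Since $N_i$ is normal in $M_{i+1}$, each composition factor of $M_i$ is one of $M_i/N_i$ or of $M_{i+1}$. Descending induction gives (b).

For (c), we count pairs of elements of orders $2$ and $3$. Put $n=3k$. There are at least $2^{n(n+1)/2}$ Lagrangians in $\mathbb{F}_2^{2n}$, and at least $2^{n(n-1)/2}$ invertible symmetric $n\times n$ matrices $B$. The elements $\left(\begin{smallmatrix}1&B\\0&1\end{smallmatrix}\right)$, taken relative to each Lagrangian, give at least $2^{9k^2}$ involutions. An element of order $3$ with fixed space of dimension $2k$ has centralizer $\Sp_{2k}(2)\times\GU_{2k}(2)$, of order $2^{6k^2+O(k)}$. So there are at least $|T|\cdot2^{3k^2-O(k)}$ pairs.

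By \cite{ls}, in finite simple classical groups other than $\mathrm{PSp}_4(q)$, the proportion of such pairs that generate tends to $1$ as the order grows. We obtain at least $2^{3k^2-O(k)}$ generating triples up to simultaneous conjugation. On the other hand, $T$ has $O(2^n)$ conjugacy classes \cite{fg}. The pigeonhole principle gives (c).
\end{proof}

Fix this $T$. Let $C,C'$ be the $T$-covers of $\bP^1$, branched over $0,1,\infty$, given by the two triples. They have the same genus. It is at least $2$, because $T$ does not act faithfully on a curve of genus $0$ or $1$. Put
\begin{equation*}
\beta(y)=(2y-1)^2,\qquad D=\beta^{*}C.
\end{equation*}
The $T$-cover $D$ is connected, as $T$ has no subgroup of index $2$. It is unramified outside $0,1,\infty$, because the monodromy of $C$ at $0$ has order $2$. As a double cover of $C$, it has larger genus than $C$.

\begin{lem}\label{primitive}
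\leavevmode
\begin{enumerate}[(a)]
\item Neither $C$ nor $C'$ is the pullback of a $T$-cover by a rational function of degree greater than $1$.
\item The covers $\beta^{*}C'$ and $D$ of $\bP^1$ are not isomorphic.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $C$ is pulled back from a $T$-cover $C''$ with branching orders $m_i$. One of these is a multiple of $m$. Since $g(C'')\ge2$, the others contribute at least $\frac12+\frac23$ to $\sum(1-1/m_i)$. Therefore
\begin{equation*}
2g(C'')-2\ge|T|\left(\frac16-\frac1m\right)=2g(C)-2.
\end{equation*}
By Riemann-Hurwitz, $C\to C''$ has degree $1$. The same argument applies to $C'$.

If (b) fails, then by Lemma \ref{group}(a) we may assume that the monodromy representations $\rho,\rho'$ of $C,C'$ agree on a subgroup of index $2$. This subgroup is normal and surjects onto $T$. Hence $\rho'(s)^{-1}\rho(s)$ is central for all $s$, and $\rho=\rho'$, a contradiction.
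\end{proof}

\subsection{An $\cH$-tautological class separating two points}

The $(T\times T)$-covers $C\times_{\bP^1}D$ and $C'\times_{\bP^1}D$ are connected, since $T$ is simple and the two factors have different genera. Choose distinguished points on the first, to get a point $z$ of a zero-dimensional Hurwitz space $\cZ$.

By Lemma \ref{group}(c), the $T$-covers $C$ and $C'$ are isomorphic over small discs around $0,1,\infty$. Fix such isomorphisms, and use them to carry the distinguished points of $z$ to $C'\times_{\bP^1}D$. This defines a second point $z'\in\cZ$.

\begin{prop}\label{separate}
There is a non-negative function $f\in R^0_{\cH}(\cZ)$ with $f(z)>0$ that vanishes at every point whose underlying cover of $\bP^1$ is isomorphic to that of $z'$.
\end{prop}

\begin{proof}
Let $c:\cZ\to\cZ_1\times\cZ_2$ be the pair of corestrictions to the factors of $T\times T$. The composition $D\to\bP^1\xrightarrow{\beta}\bP^1$ is a $(T\times\bZ/2\bZ)$-cover branched over $0,1,\infty$. With any distinguished points, it is a point $w$ of a zero-dimensional Hurwitz space $\cZ_0$.

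Let $s_1:\cZ_0\to\cZ_1$ divide by $\bZ/2\bZ$. Let $s_2:\cZ_0\to\cZ_2$ restrict to $T$ and forget the unramified orbit over $\beta^{-1}(0)$. We choose the relabelings so that $(s_1,s_2)(w)=c(z)$.

For any $w'\in\cZ_0$, the quotient by $T$ is the double cover of $\bP^1$ branched over $0,\infty$. Its involution exchanges the two points over $1$, so it can be identified with $\beta$ compatibly with the markings. Thus $s_2(w')\cong\beta^{*}s_1(w')$ as covers.

Define $f=c^{*}(s_1,s_2)_{*}(1)$. It is $\cH$-tautological by Lemma \ref{pullback}(b), it is non-negative, and $f(z)>0$. If $f(z'')>0$, then the two $T$-quotients of $z''$ have the form $C''$ and $\beta^{*}C''$. Suppose that $z''$ and $z'$ have isomorphic underlying covers. The group $T\times T$ has only two normal subgroups with quotient $T$, so comparing genera gives $C''\cong C'$ and $\beta^{*}C''\cong D$. This contradicts Lemma \ref{primitive}(b).
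\end{proof}

\subsection{Composition with a rational function}

\begin{lem}\label{independence}
Let $\varphi:\bP^1\to\bP^1$ have degree $d\ge1$, and let $Q$ be the monodromy group of $D\to\bP^1\xrightarrow{\varphi}\bP^1$. Then the monodromy group of
\begin{equation*}
C\times_{\bP^1}D\to\bP^1\xrightarrow{\varphi}\bP^1
\end{equation*}
has order $|T|^d|Q|$. The same holds with $C'$ in place of $C$.
\end{lem}

\begin{proof}
Let $U\subset\Pi$ be the absolute Galois groups of the function fields of the source and target of $\varphi$, and let $U_0$ be the normal core of $U$. Let $\rho,\sigma:U\to T$ define $C,D$. By Lemma \ref{group}(b), the normal subgroups $\rho(U_0),\sigma(U_0)$ of $T$ are non-trivial, so they equal $T$. Let $N_\rho,N_\sigma$ be the kernels of $\rho,\sigma$ on $U_0$.

The normalizer $U'$ of $N_\rho$ in $\Pi$ contains $U$. Its action on $U_0/N_\rho=T$ gives a homomorphism $U'\to\Aut(T)=T$ extending $\rho$. Thus $C$ is pulled back by a rational function of degree $[U':U]$, and $U'=U$ by Lemma \ref{primitive}(a). So $N_\rho$ has exactly $d$ conjugates in $\Pi$.

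Suppose that $N_\sigma=sN_\rho s^{-1}$ for some $s\in\Pi$. The normalizer $sUs^{-1}$ of $N_\sigma$ contains $U$, and hence equals $U$. Now $\ker\rho$ and $\ker\sigma$ are the kernels of the actions of $U$ on $U_0/N_\rho$ and $U_0/N_\sigma$, so $\ker\sigma=s(\ker\rho)s^{-1}$. Then $C$ and $D$ are isomorphic curves, which is false.

A group surjects onto the product of any finitely many non-abelian simple quotients with distinct kernels. Apply this to $U_0$ and all conjugates of $N_\rho$ and $N_\sigma$. It shows that the intersection of the conjugates of $N_\sigma$, which is the kernel of $\Pi\to Q$, surjects onto the product $T^d$ of the quotients by the conjugates of $N_\rho$. This is the claim. The proof for $C'$ is identical.
\end{proof}

\subsection{Degrees of corestriction maps}

\begin{lem}\label{lifting}
Let $G'\to E\to Q$ be surjections of finite groups with $\ker(E\to Q)\cong T^d$. Let $\cZ'\to\cZ_E\to\cZ_Q$ be corresponding corestrictions of zero-dimensional Hurwitz spaces. Then the function $(\cores^{G'}_E)_{*}(1)$ on $\cZ_E$ is constant on the fibers of $\cZ_E\to\cZ_Q$.
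\end{lem}

\begin{proof}
Let $\xi',\xi$ be the monodromy data of $\cZ',\cZ_E$. Consider the set of $u\in E^3$ such that the elements $u_i\xi_iu_i^{-1}$ generate $E$ and have product $1$. The stack $\cZ_E$ is the quotient of this set by $E\times\prod\langle\xi_i\rangle$, and similarly for $\cZ'$ and $\cZ_Q$.

Up to a constant factor, our function is therefore the number $n(u)$ of lifts $u'\in(G')^3$ of $u$ such that the $u'_i\xi'_i(u'_i)^{-1}$ generate $G'$ and have product $1$. Two points of $\cZ_E$ with the same image in $\cZ_Q$ have representatives with the same image in $Q^3$. So we must show that $n(u)$ depends only on the image $\bar u\in Q^3$.

\textit{Step 1: counting without the generation condition.} Let $J\to E$ be any surjection of finite groups, with kernel $A$, and let $k_i\in J$ lift $\xi_i$. We claim that
\begin{equation*}
m_{J,k}(u)=\#\Big\{v\in J^3\text{ lifting }u\ :\ \prod_iv_ik_iv_i^{-1}=1\Big\}
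\end{equation*}
depends only on $\bar u$. Fix any lifts $v_i$, and put $g_i=v_ik_iv_i^{-1}$ and $c_i=\sum_{a\in A}ag_ia^{-1}\in\bC[J]$. Then
\begin{equation*}
m_{J,k}(u)=\frac1{|J|}\sum_V\dim V\cdot\tr(c_1c_2c_3\mid V),
\end{equation*}
where $V$ runs over the irreducible representations of $J$.

Each $c_i$ commutes with $A$, so it preserves every $A$-isotypic component of $V$. It also maps such a component into its translate by $g_i$, so it kills those that $g_i$ moves. The $g_i$ generate $J/A$, which permutes the components transitively. Hence $c_1c_2c_3$ acts by zero unless $V$ is $A$-isotypic.

In the isotypic case, Clifford theory gives $V=V_1\otimes V_2$. Here $V_1$ is a projective representation of $J$ that is irreducible on $A$, and $V_2$ is a projective representation of $E$. We have $H^1(T^d,\bC^{*})=H^2(T^d,\bC^{*})=0$ by Lemma \ref{group}(a), so inflation $H^2(Q,\bC^{*})\to H^2(E,\bC^{*})$ is bijective. There is thus a central extension $\wt Q$ of $Q$ by $\bC^{*}$, with pullbacks $\wt E$ and $\wt J$, such that $V_2$ and $V_1$ are linear representations of $\wt E$ and $\wt J$, respectively, with tensor product $V$.

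Fix lifts $\wt k_i\in\wt J$ of the $k_i$, and put $\wt g_i=v_i\wt k_iv_i^{-1}$. By Schur's lemma, $c_i$ acts on $V_1\otimes V_2$ as
\begin{equation*}
\frac{|A|\tr(\wt k_i\mid V_1)}{\dim V_1}\cdot\id\otimes\,\wt g_i.
\end{equation*}
The scalar factor does not depend on $u$. The image of $\wt g_1\wt g_2\wt g_3$ in $\wt E$ lies in $\bC^{*}$. It can therefore be computed in $\wt Q$, where it depends only on $\bar u$. This proves the claim.

\textit{Step 2: imposing generation.} Let $L=\ker(G'\to E)$. For a subgroup $J\subset G'$ surjecting onto $E$, let $n_J(u)$ count the lifts $u'$ such that the $u'_i\xi'_i(u'_i)^{-1}$ lie in $J$ and have product $1$. Each lift can be written as $u'_i=v_il_i$, with $v_i\in J$ and $l_i\in L$, in $|J\cap L|^3$ ways. Hence
\begin{equation*}
n_J(u)=\frac{1}{|J\cap L|^3}\sum_l m_{J,k(l)}(u),
\end{equation*}
where $l$ runs over the triples in $L^3$ for which all $k(l)_i=l_i\xi'_il_i^{-1}$ lie in $J$. By Step 1, this depends only on $\bar u$. M\"{o}bius inversion over the subgroups $J$ gives the same for $n(u)$.
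\end{proof}

\subsection{Proof of Theorem \ref{thm_points}}

The functions on $\cZ$ that agree at $z$ and $z'$ form an algebra. In view of Proposition \ref{separate}, the theorem follows from the next result.

\begin{prop}\label{invariance}
Every class in $S^0(\cZ)$ takes the same value at $z$ and at $z'$.
\end{prop}

\begin{proof}
By Theorem \ref{thm_S} and Lemma \ref{normal_form}, it suffices to treat $\gamma_{*}(1)$, where $\gamma:\cZ'\to\cZ$ is a subquotient morphism from a zero-dimensional Hurwitz space. Let it be given by $K\subset G'$ and $\epsilon=(\epsilon_1,\epsilon_2):K\to T\times T$. We may assume that some $X\in\cZ'$ maps to $z$ or to $z'$, since otherwise both values are zero.

Let $E$ and $Q$ be the quotients of $G'$ by the normal cores of $\ker\epsilon$ and $\ker\epsilon_2$. We keep the names of subgroups of $G'$ for their images in $E$ and $Q$. Put $\Omega=G'/K$, and choose coset representatives $r_\omega$, with $1$ representing $K$. The formula
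\begin{equation*}
g\longmapsto\Big(\big(\epsilon_1(r_\omega^{-1}g\,r_{g^{-1}\omega})\big)_{\omega\in\Omega},\ \bar g\Big)
\end{equation*}
embeds $E$ in $T^\Omega\rtimes Q$, and turns $\epsilon_1$ into the coordinate at the trivial coset. The groups $E$ and $Q$ are the monodromy groups of Lemma \ref{independence} for $\varphi:X/K\to X/G'$. Comparing orders, we get
\begin{equation*}
E=T^\Omega\rtimes Q.
\end{equation*}

The map $\gamma$ factors as a corestriction $\cZ'\to\cZ_E$ followed by a subquotient morphism $s:\cZ_E\to\cZ$. By Lemma \ref{lifting}, we have $\gamma_{*}(1)=s_{*}(\mu)$ for a function $\mu$ pulled back from $\cZ_Q$. We now compare the fibers of $s$ over $z$ and $z'$.

Let $W\to\bP^1$ be a $Q$-cover, and put $Y=W/K$. Possibly disconnected $E$-covers $\wt W$ with $\wt W/T^\Omega=W$ are equivalent to $T$-covers of $Y$, by $\wt W\mapsto\wt W/\ker\epsilon_1$. The inverse takes the fiber product over $W$ of the pullbacks of a $T$-cover by the $|\Omega|$ natural maps $W\to Y$. This equivalence is local on $\bP^1$. An object of the fiber of $s$ over $z$ therefore consists of:
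\begin{enumerate}[(i)]
\item a point $W\in\cZ_Q$, with an isomorphism from the $T$-cover $W/\ker\epsilon_2\to Y$ to $D\to\bP^1$ that takes the three marked points of $Y$ retained by $s$ to $0,1,\infty$;
\item lifts of the three distinguished points of $W$ to the $E$-cover $\wt W$ associated with $C$, which have the prescribed monodromy, and whose prescribed translates map to the distinguished points of $z$.
\end{enumerate}
No connectedness condition is needed in (ii). Indeed, by Lemma \ref{independence}, the monodromy group of $\wt W$ has order at least $|T|^{|\Omega|}|Q|=|E|$.

The fiber over $z'$ has the same description, with the same data (i), and with $C',z'$ in place of $C,z$ in (ii). Fix a datum (i). The choices in (ii) involve only the parts of the covers lying over small discs around the three marked points of $W/Q$. The preimage of these discs in $Y$ is a union of discs, and over it $C$ and $C'$ are isomorphic $T$-covers. On the discs around $0,1,\infty$ we use the isomorphisms that defined $z'$, and on the others both covers are trivial. These isomorphisms carry the distinguished points of $z$ to those of $z'$. So the number of choices in (ii) is the same for $z$ and $z'$.

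Summing over the data (i), weighted by $\mu$ and by the inverse orders of their automorphism groups, shows that $s_{*}(\mu)$ agrees at $z$ and $z'$.
\end{proof}

\section{Classical Hurwitz spaces}

We now place $\cZ$ in the boundary of a space of simply branched covers.

\subsection{Operations preserving $S^{*}$}

\begin{lem}\label{S_closure}
The system $S^{*}$ is stable under multiplication by $\psi$ and $\kappa$ classes, under pullback by boundary maps, and under pushforward by projections $\cP\times\cL\to\cP$.
\end{lem}

\begin{proof}
The first claim follows from the projection formula and Proposition \ref{recall}(b). For the second, we show that $j^{*}\gamma_{*}(\theta)\in S^{*}$ for all boundary maps $j$, by induction on the length of $\gamma$. Length zero is covered by Proposition \ref{recall}(b). If $\gamma=e\circ\gamma'$ with $e$ basic, then Proposition \ref{recall}(c) gives
\begin{equation*}
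j^{*}\gamma_{*}(\theta)=\sum_ie_{i*}\big(\theta_i\cdot j_i^{*}\gamma'_{*}(\theta)\big),
\end{equation*}
and $\gamma'$ is shorter than $\gamma$. The third claim follows from Theorem \ref{thm_S} and Lemma \ref{components}.
\end{proof}

\subsection{Proof of Theorem \ref{thm_classical}}

Choose $d_0$ such that $T\times T$ embeds in $S_{d_0}$, and hence in $S_d$. Let $(\xi_1,\xi_2,\xi_3)$ be the monodromy data of $\cZ$, and let $\tau$ be the given transposition. Write $b=b_1+b_2+b_3$, with each $b_i$ even and at least $3d-3$.

Since $T\times T$ is perfect, each $\xi_i$ is a product of an even number, at most $d-1$, of transpositions. Appending pairs of equal transpositions, we write $\xi_i$ as a product of $b_i$ transpositions that generate $S_d$. There are therefore non-empty Hurwitz spaces $\cW_1,\cW_2,\cW_3$ with group $S_d$, target genera $h,0,0$, and monodromy data $(\xi_i^{-1},\tau,\ldots,\tau)$, where $\tau$ occurs $b_i$ times. Put $\cW=\prod\cW_i$ and $n=\dim\barH$.

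Inducing a cover in $\cZ$ to $S_d$, and attaching a cover in $\cW_i$ along its $i$-th marked fiber, gives a boundary map
\begin{equation*}
j:\cZ\times\cW\to\barH
\end{equation*}
of codimension $3$. Let $p:\cZ\times\cW\to\cZ$ be the projection, and define
\begin{equation*}
\lambda:A^k(\barH)\to A^0(\cZ),\qquad\lambda(\eta)=p_{*}j^{*}\big(\eta\cdot\kappa_1^{n-3-k}\big).
\end{equation*}
The values of $\lambda(\eta)$ are intersection numbers, so they depend only on the numerical class of $\eta$. If $\eta\in S^k(\barH)$, then $\lambda(\eta)$ agrees at $z$ and $z'$, by Lemma \ref{S_closure} and Proposition \ref{invariance}.

With $f$ as in Proposition \ref{separate}, consider
\begin{equation*}
\alpha=j_{*}(f\times1)\cdot\kappa_1^{k-3}.
\end{equation*}
It lies in $R^k_{\cH}(\barH)$ by Lemma \ref{pullback}(a). We show that $\lambda(\alpha)$ separates $z$ from $z'$.

The three gluing nodes of the target are determined by the sets of marked points that they cut off. The reduced locus in $\barH$ where the target has three such nodes is thus locally the zero set of three smoothing parameters, and is smooth of codimension $3$. The map $j$ is finite and unramified, so it is \'{e}tale onto a union of components of this locus. Its normal bundle is a sum of line bundles with classes $-\psi_1,-\psi_2,-\psi_3$, where $\psi_i$ is the class of the gluing point on $\cW_i$ \cite[\S3.4]{lian}. The self-intersection formula gives
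\begin{equation*}
j^{*}j_{*}(f\times1)=-\wt f\cdot\psi_1\psi_2\psi_3,
\end{equation*}
where the locally constant function $\wt f$ sums $f$ over the fibers of $j$.

On $\{z\}\times\cW$ we have $\wt f>0$. On $\{z'\}\times\cW$ we have $\wt f=0$: points in one fiber of $j$ have isomorphic covers of the central component of the target, so Proposition \ref{separate} applies.

Finally, the degree of $\psi_1\psi_2\psi_3\cdot(j^{*}\kappa_1)^{n-6}$ on a component of $\cW$ is a positive multiple of a product of three integrals of the form $\int\psi\kappa_1^r$ over moduli spaces of stable curves. These are positive, since $\psi$ is nef and big and $\kappa_1$ is ample. Therefore
\begin{equation*}
\lambda(\alpha)(z)<0=\lambda(\alpha)(z'),
\end{equation*}
and $\alpha$ is not numerically equivalent to a class in $S^k(\barH)$.\qed

\begin{rem}
The relabelings that change the distinguished points of $\barH$ fix $\alpha$ and preserve $S^{*}(\barH)$. The quotient by them is, on coarse spaces, the normalization of the Harris-Mumford space. Averaging shows that the image of $\alpha$ there is not numerically equivalent to the image of any class in $S^{*}(\barH)$. For $h=0$, that space is irreducible by the theorem of Clebsch and Hurwitz. The failure is thus not confined to disconnected spaces.
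\end{rem}

\begin{thebibliography}{99}

\bibitem{atlas} J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker, and R. A. Wilson, \textit{Atlas of finite groups}, Oxford University Press, 1985.

\bibitem{cornalba} M. Cornalba, \textit{On the projectivity of the moduli spaces of curves}, J. Reine Angew. Math. \textbf{443} (1993), 11--20.

\bibitem{fg} J. Fulman and R. Guralnick, \textit{Bounds on the number and sizes of conjugacy classes in finite Chevalley groups with applications to derangements}, Trans. Amer. Math. Soc. \textbf{364} (2012), 3023--3070.

\bibitem{gp} T. Graber and R. Pandharipande, \textit{Constructions of nontautological classes on moduli spaces of curves}, Michigan Math. J. \textbf{51} (2003), 93--109.

\bibitem{gv} T. Graber and R. Vakil, \textit{On the tautological ring of $\barM_{g,n}$}, Turkish J. Math. \textbf{25} (2001), 237--243.

\bibitem{ionel} E.-N. Ionel, \textit{Topological recursive relations in $H^{2g}(\mathcal{M}_{g,n})$}, Invent. Math. \textbf{148} (2002), 627--658.

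\bibitem{keel} S. Keel, \textit{Intersection theory of moduli space of stable $n$-pointed curves of genus zero}, Trans. Amer. Math. Soc. \textbf{330} (1992), 545--574.

\bibitem{lian} C. Lian, \textit{The $\cH$-tautological ring}, Selecta Math. (N.S.) \textbf{27} (2021). References are to the version arXiv:2011.11565.

\bibitem{ls} M. W. Liebeck and A. Shalev, \textit{Classical groups, probabilistic methods, and the $(2,3)$-generation problem}, Ann. of Math. \textbf{144} (1996), 77--125.

\bibitem{nz} D. Neftin and M. E. Zieve, \textit{Monodromy groups of indecomposable coverings of bounded genus}, arXiv:2403.17167.

\bibitem{svz} J. Schmitt and J. van Zelm, \textit{Intersections of loci of admissible covers with tautological classes}, Selecta Math. (N.S.) \textbf{26} (2020); arXiv:1808.05817.

\bibitem{singh} V. Singh, \textit{Separating Galois orbits of dessins d'enfants}, arXiv:2612.40229.

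\bibitem{wood} M. M. Wood, \textit{Belyi-extending maps and the Galois action on dessins d'enfants}, Publ. Res. Inst. Math. Sci. \textbf{42} (2006), 721--737.

\end{thebibliography}

\end{document}
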